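\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\htop{h_{\rm top}}
\newcommand\Ll{\underline{L}}
\newcommand\Lu{\overline{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{Diffeomorphisms without an average volume growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The average volume growth rate of a diffeomorphism $f$ is the limit of $\frac1n\log\int\|Df^n\|$. We construct diffeomorphisms for which this limit does not exist. On any closed surface and in any finite smoothness class, we prescribe the integrals up to a polynomial factor, and we show that the entropy threshold in Zang's convergence theorem is sharp. We also obtain a real analytic, volume preserving, partially hyperbolic diffeomorphism which has no average growth rate of the unstable Jacobian and no generalized Lyapunov exponent of any positive order. This answers two questions of Zang in the negative.
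\end{abstract}

\maketitle

\section{Introduction}

Volume growth is a basic way to measure the complexity of a smooth dynamical system. Its averaged form connects the derivative of a map with its topological entropy and with the large deviations of its Lyapunov exponents.

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. For $t>0$, put
$$
I_n(f,t):=\int_M\|Df^n_x\|^t\,dx,\qquad I_n(f):=I_n(f,1),
$$
and
$$
\Ll(f,t):=\liminf_{n\to\infty}\frac{\log I_n(f,t)}{n},\qquad \Lu(f,t):=\limsup_{n\to\infty}\frac{\log I_n(f,t)}{n}.
$$
These numbers do not depend on the metric. When they agree, their common value is the generalized Lyapunov exponent of order $t$, which has long been used to describe intermittency \cite{BPPV}. For $t=1$ we call it the average volume growth rate. If the integral is replaced by a maximum, subadditivity gives the limit
$$
\lambda^+(f):=\lim_{n\to\infty}\frac1n\log\max_{x\in M}\|Df^n_x\|.
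$$
No such argument applies to the integrals.

The study of these averages goes back to Sacksteder and Shub \cite{SS} and to Przytycki \cite{Prz}, and it is closely related to the work of Yomdin \cite{Yom} and Newhouse \cite{New} on submanifolds. Let $(Df^n)^\wedge$ be the map induced on the full exterior algebra. Kozlovski \cite{Koz} proved that, if $f$ is $C^\infty$, then
\begin{equation}\label{koz}
\lim_{n\to\infty}\frac1n\log\int_M\|(Df^n_x)^\wedge\|\,dx=\htop(f).
\end{equation}
On a surface this integral differs from $I_n(f)$ by a bounded amount. Zang \cite{Z1} extended the formula to $C^r$ surface diffeomorphisms, $r>1$, of large entropy:
\begin{equation}\label{zang}
\htop(f)\ge\frac{\lambda^+(f)}{r}\quad\Longrightarrow\quad \Ll(f,1)=\Lu(f,1)=\htop(f).
\end{equation}
In \cite[Question 2]{Z1} it is asked whether the sequence converges in general, and what its limit is when it is not the entropy.

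Suppose now that $f$ is partially hyperbolic, with a dominated splitting $TM=E^{cs}\oplus E^u$ in which $E^u$ is uniformly expanded. The maximal volume growth of unstable discs equals the unstable topological entropy \cite{HHW}. The averaged quantity
$$
I^u_n(f):=\int_M\big|\det(Df^n_x|_{E^u})\big|\,dx
$$
is studied in \cite{Z2}. There it is shown that $\frac1n\log I^u_n(f)$ converges if some measure of maximal unstable entropy has no positive exponent along $E^{cs}$. In \cite[Section 1.4]{Z2} it is asked whether the limit exists for every $C^1$ partially hyperbolic diffeomorphism.

We answer both questions negatively. On surfaces we prescribe the sequence $I_n(f)$ up to a polynomial factor, and we show that convergence can fail at every entropy level excluded by \eqref{zang}. These examples have finite smoothness, as \eqref{koz} requires. For the second question, regularity does not help: the limit can fail to exist for a real analytic map which preserves volume.

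Section 2 describes the examples and states the theorems. Section 3 treats a general skew product and the matrix cocycle which drives the analytic examples. The theorems are proved in Section 4.

\section{The constructions and main results}

We begin with surfaces. Fix an integer $r\ge1$, a number $\lambda>0$ and a nondecreasing sequence $(\gamma_n)_{n\ge1}$ of nonnegative numbers such that
\begin{equation}\label{ass}
\sup_n\,(\gamma_{n+1}-\gamma_n)<\lambda\quad\text{and}\quad\limsup_{n\to\infty}\frac{\gamma_n}{n}<\frac{\lambda}{r}.
\end{equation}
Choose $\kappa\in(0,\lambda)$ so that \eqref{ass} still holds with $\kappa$ in place of $\lambda$, and define $\mu>0$ by $1/\kappa=1/\lambda+1/\mu$.

\begin{enumerate}
\item[Step 1:] Choose $C^\infty$ functions $u,v,w,\chi$ on $\R$ as follows.
\begin{itemize}
\item $u>0$ on $(-1,1)$ and $u=0$ elsewhere.
\item $v(y)=y$ for $|y|\le\frac12$, $v(y)=0$ for $|y|\ge\frac34$, and $0\le v(y)/y\le1$ for $y\ne0$.
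\item $0\le w\le1$, $w=1$ on $[-\frac14,\frac14]$, and $w=0$ outside $(-\frac12,\frac12)$.
\item $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and $\chi$ has compact support in $(-2,2)$.
\end{itemize}
Let $T_t,\psi_t,\omega_t$ be the flows of the vector fields $u,v,w$. Put $T=T_1$, $x_j=T^j(0)$ and $J=[x_0,x_1]$. Let $a:\R\to[-\mu,\lambda]$ be a $C^\infty$ function with compact support in $(-2,2)$, nondecreasing on $[-1,1]$, such that
$$
a=-\mu\ \text{ on }[-1,x_{-1}],\qquad a=0\ \text{ on }J,\qquad a=\lambda\ \text{ on }[x_2,1].
$$

\item[Step 2:] Fix a $C^\infty$ bump which vanishes outside $(0,1)$, increases strictly on $[0,\frac12]$ and decreases strictly on $[\frac12,1]$. Take disjoint closed intervals $J_m$, $m\ge1$, in the interior of $J$, with lengths proportional to $m^{-2}$. Divide $J_m$ into $\nu_m:=\lceil e^{\gamma_m}\rceil$ equal parts, and put on each part a rescaled copy of the bump, of height $e^{-\kappa m}$. Let $g:\R\to[0,1]$ be the sum of all these bumps. Its $C^r$ norm on $J_m$ is $O(e^{-\kappa m}(m^2\nu_m)^r)$, which tends to $0$. Hence $g$ is $C^r$.

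\item[Step 3:] Define $f=f_2\circ f_1$, where
$$
f_1(x,y)=\big(x,\ \psi_{a(x)}\circ\omega_{g(x)}(y)\big),\qquad f_2(x,y)=\big(T_{\chi(y)}(x),\ y\big).
$$
This is a $C^r$ diffeomorphism with compact support in $(-2,2)^2$. Using a chart, we regard it as a diffeomorphism of an arbitrary closed surface $M$.
\end{enumerate}

\begin{theorem}\label{surface}
\begin{enumerate}
\item We have $\htop(f)=0$ and $\lambda^+(f)=\lambda$.
\item There is $C>1$ such that, for all $n\ge1$,
$$
C^{-1}e^{\gamma_n}\le I_n(f)\le Cn^3e^{\gamma_n}.
$$
\item Given $0\le s_1\le s_2<\lambda/r$, the sequence $(\gamma_n)$ can be chosen so that $\Ll(f,1)=s_1$ and $\Lu(f,1)=s_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{threshold}
Let $r\ge2$ be an integer and $0\le\rho<1/r$. Every closed surface has a $C^r$ diffeomorphism $\tilde f$ with
$$
\lambda^+(\tilde f)>0,\qquad \htop(\tilde f)=\rho\,\lambda^+(\tilde f)\qquad\text{and}\qquad\Ll(\tilde f,1)<\Lu(\tilde f,1).
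$$
\end{theorem}

\begin{remark}
(i) By Theorem \ref{threshold}, the constant $1/r$ in \eqref{zang} cannot be lowered, even if one asks only for the existence of the limit.

(ii) Taking $s_1=s_2$, we see that at zero entropy the limit can exist and be any number in $[0,\lambda^+(f)/r)$. So it is not determined by $\htop(f)$ and $\lambda^+(f)$.
\end{remark}

We turn to the analytic examples. Fix an irrational number $\alpha$ for which there are reduced fractions $p_j/q_j$ with
\begin{equation}\label{liouville}
q_j\ \text{odd},\qquad q_j\to\infty,\qquad \frac1{q_j}\log\Big|\alpha-\frac{p_j}{q_j}\Big|\to-\infty.
\end{equation}
These numbers form a residual set. One of them is $\sum_j3^{-k_j}$, where $k_1=1$ and $k_{j+1}=9^{k_j}$. Let $\T=\R/\mathbb{Z}$, let $R_\theta$ be the rotation of $\R^2$ by the angle $2\pi\theta$, and put
$$
A(\theta)=\diag(2,\tfrac12)\,R_\theta,\qquad \Delta_t=\diag(e^{t/2},e^{-t/2}),\qquad\beta=\log\tfrac54.
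$$
Let $X=SL_2(\R)/\Gamma$, where $\Gamma$ is a cocompact lattice, and let $\iota:X\to\R^d$ be a real analytic embedding \cite{Mor}.

\begin{enumerate}
\item[Step 1:] On the torus $N_1=\T\times\mathbb{P}^1(\R)$, define
$$
G_1(\theta,[e])=(\theta+\alpha,[A(\theta)e]),\qquad\varphi_1(\theta,[e])=-\frac12\log\frac{|A(\theta)e|}{|e|}.
$$
\item[Step 2:] On $N_2=\T\times X\times X$, define
$$
G_2(\theta,x,x')=(\theta+\alpha,A(\theta)x,A(\theta)x'),\qquad\varphi_2(\theta,x,x')=-K|\iota(x)-\iota(x')|^2,
$$
where $K$ is a large constant, fixed in \eqref{K} below.
\item[Step 3:] For $i=1,2$ and a constant $\Lambda$, define $F_i$ on $N_i\times X$ by
$$
F_i(z,x)=\big(G_i(z),\ \Delta_{\Lambda+\varphi_i(z)}\,x\big).
$$
\end{enumerate}
The maps $F_1$ and $F_2$ are real analytic diffeomorphisms of closed manifolds of dimensions $5$ and $10$.

\begin{theorem}\label{analytic}
If $\Lambda$ is large enough, then the following hold.
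\begin{enumerate}
\item Each $F_i$ is partially hyperbolic, with a splitting $E^s\oplus E^c\oplus E^u$ in which $\dim E^s=\dim E^u=1$. For a suitable metric, $I_n^u(F_i)=I_n(F_i)$ for all large $n$.
\item For $0<t<2$,
$$
\Ll(F_1,t)=t\Lambda-\frac{t\beta}{2}\quad\text{and}\quad\Lu(F_1,t)=t\Lambda.
$$
\item The map $F_2$ preserves volume and, for every $t>0$,
$$
\Ll(F_2,t)\le t\Lambda-\frac{\min\{t,1\}\beta}{2}\quad\text{and}\quad\Lu(F_2,t)=t\Lambda.
$$
\end{enumerate}
In particular, $\frac1n\log I^u_n(F_i)$ does not converge, for $i=1,2$.
\end{theorem}

We add some comments on the results and on the origin of the ingredients.
\begin{enumerate}
\item By Varadhan's lemma, a large deviation principle for the bounded random variables $\frac1n\log\|DF_2^n\|$ would force $\Ll(F_2,t)=\Lu(F_2,t)$. So the finite time Lyapunov exponents of $F_2$ satisfy no such principle with respect to the invariant volume. The proof gives the same conclusion for the Birkhoff averages of $\varphi_1$ under the analytic torus map $G_1$, with respect to Lebesgue measure. In contrast, the principle holds for all topologically exact smooth interval maps with nonflat critical points \cite{CRT}.

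\item Formula \eqref{koz} applies to $F_1$ and $F_2$. Thus the convergence in Kozlovski's theorem does not pass from the full exterior algebra to a single exterior power. We do not determine whether $\frac1n\log I_n(f)$ can diverge for a $C^\infty$ diffeomorphism in dimension $3$ or $4$.

\item Small, fast oscillations are a classical source of counterexamples in finite smoothness; see \cite{Mis,Yom}. The cocycle $A$ is Herman's example \cite{Her}, and the identity \eqref{chambers} below is the analogue for it of Chambers' formula \cite{Cha}. It is well known that large deviation estimates for such cocycles depend on the arithmetic of $\alpha$; see \cite{Bou}. Skew products like those of Step 3 are known as generalized $T,T^{-1}$ maps; see \cite{DDKN}.
\end{enumerate}

\section{A general model}

Let $G$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $N$, and let $\varphi:N\to\R$ be $C^1$. We normalize the volumes of $N$ and $X$ to be $1$. Write
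$$
S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ G^k,\qquad Z_n(t)=\int_Ne^{tS_n\varphi(z)}\,dz.
$$
Put $b=\log\max\{\|DG\|_\infty,\|DG^{-1}\|_\infty\}\ge0$. Choose $\Lambda$ so that $\tau:=\Lambda+\varphi$ satisfies $\min\tau>b$, and define $F(z,x)=(G(z),\Delta_{\tau(z)}x)$ on $N\times X$.

Let $U^+,U^-,H$ be the vector fields on $X$ generated, through the left action, by the matrices
$$
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix}.
$$
We declare them orthonormal. The resulting volume on $X$ is the Haar measure. We give $N\times X$ the product metric.

\begin{lemma}\label{model}
The map $F$ is partially hyperbolic, with $E^u=\R U^+$, $E^s=\R U^-$ and $E^c=TN\oplus\R H$. It preserves volume if $G$ does. For all large $n$ and all $t>0$,
$$
I^u_n(F)=I_n(F)\quad\text{and}\quad I_n(F,t)=e^{tn\Lambda}Z_n(t).
$$
\end{lemma}

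\begin{proof}
We have $F^n(z,x)=(G^n(z),\Delta_{S_n\tau(z)}x)$. Therefore
$$
DF^n\,U^\pm=e^{\pm S_n\tau(z)}U^\pm,\qquad DF^n(\zeta+sH)=DG^n\zeta+\big(s+d(S_n\tau)(\zeta)\big)H
$$
for $\zeta\in T_zN$ and $s\in\R$. So the splitting is invariant and $\|DF^{\pm n}|_{E^c}\|\le Cne^{bn}$. Since $\min\tau>b\ge0$, the map is partially hyperbolic. The splitting is orthogonal, so for all large $n$ and at every point,
$$
\|DF^n\|=|\det(DF^n|_{E^u})|=e^{S_n\tau}=e^{n\Lambda+S_n\varphi}.
$$
Integration gives the two formulas. Each $\Delta_t$ preserves the Haar measure, which gives the statement on volume.
\end{proof}

In our two examples, $Z_n(t)$ is governed by the products
$$
A^\alpha_n(\theta)=A(\theta+(n-1)\alpha)\cdots A(\theta+\alpha)A(\theta),\qquad A_0^\alpha(\theta)=\mathrm{Id}.
$$
We first look at a rational frequency.

\begin{lemma}\label{rational}
Let $p/q$ be a reduced fraction with $q$ odd. Then
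\begin{equation}\label{chambers}
\tr A_q^{p/q}(\theta)=2e^{\beta q}\cos(2\pi q\theta).
\end{equation}
There is a set $\Theta\subset\T$ of measure at least $e^{-\beta q}/\pi$ such that $\|A^{p/q}_n(\theta)\|\le2\cdot4^q$ for all $\theta\in\Theta$ and all $n\ge0$.
\end{lemma}

\begin{proof}
We can write
\begin{equation}\label{split}
A(\theta)=e^{2\pi i\theta}\,\Pi+e^{-2\pi i\theta}\,\overline\Pi,\qquad\Pi=\frac12\diag(2,\tfrac12)\begin{pmatrix}1&i\\-i&1\end{pmatrix}.
\end{equation}
The matrix $\Pi$ has rank one and trace $e^\beta$. By \eqref{split}, the left side of \eqref{chambers} is a real trigonometric polynomial of degree at most $q$ with only odd frequencies. By cyclicity of the trace it is invariant under $\theta\mapsto\theta+p/q$. Hence only the frequencies $\pm q$ occur. The coefficient of the frequency $q$ is $e^{\pi ip(q-1)}\tr\Pi^q=e^{\beta q}$. This proves \eqref{chambers}.

Let $\Theta$ be the set where this trace has modulus at most $1$. Its measure is $\frac2\pi\arcsin(\frac12e^{-\beta q})\ge e^{-\beta q}/\pi$. For $\theta\in\Theta$, put $B=A_q^{p/q}(\theta)$ and write $\tr B=2\cos s$, so that $|\sin s|\ge\sqrt3/2$. The Cayley--Hamilton theorem gives
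$$
B^k=\frac{\sin ks}{\sin s}\,B-\frac{\sin(k-1)s}{\sin s}\,\mathrm{Id}.
$$
As $\|B\|\le2^q$, we get $\|B^k\|\le2\cdot2^q$ for all $k\ge0$. It remains to note that $A^{p/q}_{kq+l}(\theta)=A^{p/q}_l(\theta)B^k$ for $0\le l<q$.
\end{proof}

From now on $\alpha$ satisfies \eqref{liouville}, and we write $A_n=A_n^\alpha$. Put
$$
n_j=\big\lfloor-\log|\alpha-p_j/q_j|\big\rfloor,
$$
so that $n_j/q_j\to\infty$. The cocycle behaves differently at the times $q_j$ and $n_j$.

\begin{lemma}\label{regimes}
Let $0<s<1$.
\begin{enumerate}
\item For all $n$, we have $e^{-s\beta n}\le\int_\T\|A_n(\theta)\|^{-s}d\theta\le1$.
\item For all large $j$, we have $\int_\T\|A_{q_j}(\theta)\|^{-s}d\theta\le C_s\,e^{-s\beta q_j}$.
\item For all large $j$, there is a set $\Theta_j\subset\T$ of measure at least $e^{-\beta q_j}/\pi$ such that $\|A_n(\theta)\|\le3\cdot4^{q_j}$ for all $\theta\in\Theta_j$ and $0\le n\le n_j$.
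\end{enumerate}
\end{lemma}

\begin{proof}
A matrix in $SL_2(\R)$ has norm at least $1$, which gives the upper bound in (1). For the lower bound we recall Herman's argument \cite{Her}. By \eqref{split}, $z^nA_n(\theta)$ is a matrix polynomial in $z=e^{2\pi i\theta}$. Its value at $z=0$ is a unimodular multiple of $\overline\Pi^{\,n}$, whose norm is at least $e^{\beta n}$. Subharmonicity gives $\int\log\|A_n\|\,d\theta\ge\beta n$, and (1) follows from Jensen's inequality.

By telescoping, for $n\le n_j$ and large $j$,
$$
\|A_n(\theta)-A_n^{p_j/q_j}(\theta)\|\le\pi n^22^n|\alpha-p_j/q_j|\le\pi n_j^2(2/e)^{n_j}\le1.
$$
With Lemma \ref{rational}, this gives (3). It also gives
$$
\|A_{q_j}(\theta)\|\ge\tfrac12\|A^{p_j/q_j}_{q_j}(\theta)\|\ge\tfrac12e^{\beta q_j}|\cos(2\pi q_j\theta)|.
$$
The integral of $|\cos(2\pi q_j\theta)|^{-s}$ is finite and independent of $j$, so (2) follows.
\end{proof}

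\section{Proofs of the results}

The letters $c$ and $C$ denote positive constants which may depend on the map, but not on the number of iterations or on the point.

\subsection{Proof of Theorem \ref{surface}}

An orbit which crosses $J$ is first contracted towards the line $y=0$, then displaced by $g$, and then expanded again. We show that in $n$ steps this makes visible the bumps of height about $e^{-\kappa n}$ or more.

\begin{proof}
(1) The strip $|y|\le1$ is invariant. Outside it,
\begin{equation}\label{outside}
f^n(x,y)=(T_{n\chi(y)}(x),y).
\end{equation}
Inside it, $f^n(x,y)=(x,\psi_{na(x)}(y))$ if $|x|\ge1$. If $|x|<1$, then $T^n(x)\to1$, and after finitely many steps $f$ acts on the orbit as $T\times\psi_\lambda$. In each case both coordinates are eventually monotone, so every forward orbit converges to a fixed point. By Poincar\'e recurrence, the ergodic measures are the Dirac masses at fixed points. The variational principle gives $\htop(f)=0$.

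The number $\lambda^+(f)$ is the supremum of the top Lyapunov exponents of the ergodic measures \cite{Sch}. The derivative $u'$ vanishes at all zeros of $u$, and $v'$ vanishes at all zeros of $v$ except $0$, where $v'(0)=1$. Hence at a fixed point $Df$ is triangular with diagonal $(1,1)$, except at the points $(x,0)$ with $|x|\ge1$, where the diagonal is $(1,e^{a(x)})$. Since $\max a=a(1)=\lambda$, we get $\lambda^+(f)=\lambda$.

\medskip
(2) In the strip, write $f^n(x,y)=(T^n(x),Y_n(x,y))$, and put
$$
V_n=\int_{-1}^1\int_{-2}^2|\partial_xY_n(x,y)|\,dx\,dy.
$$
The diagonal entries of $Df^n$ are derivatives of diffeomorphisms of an interval, so their integrals over the square $[-2,2]^2$ are bounded. Outside the strip, the off-diagonal entry is $O(n)$ by \eqref{outside}. Outside the square, $f$ is the identity. Therefore
\begin{equation}\label{IV}
c(1+V_n)\le I_n(f)\le C(n+V_n).
\end{equation}

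If $x\notin[x_{1-n},x_1]$, then none of $x,T(x),\dots,T^{n-1}(x)$ lies in $J$. In this case $Y_n=\psi_{a_n(x)}(y)$, where $a_n=\sum_{j<n}a\circ T^j$. As $|v|\le1$ and $\int|a_n'|\le n\int|a'|$, these points contribute $O(n)$ to $V_n$.

Otherwise $\xi=T^k(x)\in J$ for some $0\le k<n$. Put $l=n-1-k$. Then $Y_n(x,y)$ equals
$$
W(\xi,y):=\psi_{Q(\xi)}\circ\omega_{g(\xi)}\circ\psi_{-P(\xi)}(y),
$$
where
$$
P(\xi)=-\sum_{i=1}^ka(T^{-i}\xi),\qquad Q(\xi)=\sum_{i=1}^la(T^i\xi).
$$
Only the terms with $i=1$ depend on $\xi$. Thus $P,Q\ge0$ and
\begin{equation}\label{PQ}
\mu(k-1)\le P\le\mu k,\qquad\lambda(l-1)\le Q\le\lambda l,\qquad|P'|+|Q'|\le C.
\end{equation}
Let $V_{k,l}=\int_{-1}^1\int_J|\partial_\xi W|\,d\xi\,dy$. Total variation is unchanged by the substitution $\xi=T^k(x)$, so
\begin{equation}\label{sum}
\sum_{k+l=n-1}V_{k,l}\le V_n\le Cn+\sum_{k+l=n-1}V_{k,l}.
\end{equation}
With $z=\psi_{-P}(y)$ and $\tilde z=\omega_g(z)$, the chain rule gives
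\begin{equation}\label{chain}
\partial_\xi W=Q'\,v(W)+\psi_Q'(\tilde z)\big[g'\,w(\tilde z)-P'\,\omega_g'(z)\,v(z)\big].
\end{equation}
Here $\psi'_t$ and $\omega'_t$ denote space derivatives. We will use the identity $\psi_t'\,v=v\circ\psi_t$, and the bound $C^{-1}\le\omega_g'\le C$, which holds because $0\le g\le1$.

\begin{itemize}
\item \textbf{Upper bound for $I_n(f)$.}
If $|z|\ge\frac12$, then $\tilde z=z$, $w(\tilde z)=0$ and $\omega_g'(z)=1$. So $\partial_\xi W=(Q'-P')v(W)$ is bounded. If $|z|<\frac12$, then $|\tilde z|<\frac12$ and $|v(z)|=|z|\le|\tilde z|+g=|v(\tilde z)|+g$. So \eqref{chain} gives
$$
|\partial_\xi W|\le C+C(|g'|+g)\,\psi_Q'(\tilde z).
$$
Substituting $y=\psi_P(z)$, we obtain
\begin{equation}\label{kernel}
\int_{-1}^1|\partial_\xi W|\,dy\le C+C(|g'|+g)\,\mathcal K(\xi),\qquad \mathcal K(\xi):=\int_{-1/2}^{1/2}\psi_P'(z)\,\psi_Q'(\tilde z)\,dz.
\end{equation}

Each of the two factors in $\mathcal K$ has bounded integral with respect to $z$. For $t\ge0$ and $0<|z|\le\frac12$, we also have
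$$
\psi_t'(z)=\frac{v(\psi_t(z))}{z}\le\frac{|\psi_t(z)|}{|z|}\le\min\Big\{e^t,\frac1{|z|}\Big\}.
$$
The definition of $\mu$ gives $\min\{\mu k,\lambda l\}\le\kappa(k+l)$. Hence $\mathcal K\le Ce^{\min\{P,Q\}}\le Ce^{\kappa n}$.

Next, $\max\{|z|,|\tilde z|\}\ge g/4$. Indeed, either this maximum exceeds $\frac14$, or $\tilde z-z=g$. So at each $z$ one of the two factors is at most $4/g$, and $\mathcal K\le C/g$. Inserting both bounds in \eqref{kernel}, we find
$$
V_{k,l}\le C+C\int_J|g'|\min\{e^{\kappa n},1/g\}\,d\xi.
$$
A bump of height $e^{-\kappa m}$ contributes to the last integral the amount
$$
2\int_0^{e^{-\kappa m}}\min\{e^{\kappa n},1/s\}\,ds=
\begin{cases}
2+2\kappa(n-m),&m\le n,\\
2e^{-\kappa(m-n)},&m>n.
\end{cases}
$$
The sequence $(\gamma_m)$ is nondecreasing, and its increments are bounded by a constant smaller than $\kappa$. Therefore
$$
V_{k,l}\le Cn\sum_{m\le n}\nu_m+C\sum_{m>n}\nu_me^{-\kappa(m-n)}\le Cn^2e^{\gamma_n}.
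$$
By \eqref{IV} and \eqref{sum}, $I_n(f)\le Cn^3e^{\gamma_n}$.

\item \textbf{Lower bound for $I_n(f)$.}
Take $k=\lfloor\kappa(n-1)/\mu\rfloor$ and $l=n-1-k$. By \eqref{PQ}, there is $C_1>0$ with $|P-\kappa n|\le C_1$ and $|Q-\kappa n|\le C_1$. Put $\delta=e^{-2C_1}/8$, and suppose that
$$
|y|\le\delta\quad\text{and}\quad g(\xi)\le\delta e^{-\kappa n}.
$$
Then $z=e^{-P}y$ and $|z|+g\le\frac14$, so $\tilde z=z+g$. Also $e^Q|\tilde z|\le\frac14$, so $\psi_Q'(\tilde z)=e^Q$. Since $e^Q|z|$ is bounded, \eqref{chain} becomes
$$
\partial_\xi W=e^Qg'+O(1).
$$
On each of the $\nu_n$ bumps of height $e^{-\kappa n}$, the integral of $|g'|$ over the set $\{g\le\delta e^{-\kappa n}\}$ equals $2\delta e^{-\kappa n}$. Hence
$$
V_{k,l}\ge4\delta^2e^{-C_1}\nu_n-C.
$$
By \eqref{sum} we get $1+V_n\ge c\,\nu_n$, and \eqref{IV} gives $I_n(f)\ge c\,e^{\gamma_n}$.
\end{itemize}

(3) Put $\gamma_1=0$. For $i!\le n<(i+1)!$, let $\gamma_{n+1}-\gamma_n$ be $s_1$ if $i$ is odd and $s_2$ if $i$ is even. Then $\gamma_n/n$ has lower limit $s_1$ and upper limit $s_2$. Condition \eqref{ass} holds, and (2) applies.
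\end{proof}

\subsection{Proof of Theorem \ref{threshold}}

\begin{proof}
The case $\rho=0$ is contained in Theorem \ref{surface}. For $\rho>0$, put $\lambda=(\log2)/\rho$, so that $\lambda>r\log2>\log3$. Choose $s_2\in(\log2,\lambda/r)$, and let $f$ be given by Theorem \ref{surface} with $s_1=0$.

In a disc disjoint from the support of $f$, place the standard Smale horseshoe \cite{Sma} with two affine branches of expansion factor $3$. We take it as a $C^\infty$ diffeomorphism $f_0$ which is the identity outside the disc, and whose recurrent points in the open disc lie in the horseshoe or form one sink. Then $\htop(f_0)=\log2$ and $\lambda^+(f_0)=\log3$. By \eqref{koz}, $\frac1n\log I_n(f_0)\to\log2$.

Let $\tilde f=f\circ f_0$. Since the supports are disjoint, $\lambda^+(\tilde f)=\lambda$, $\htop(\tilde f)=\log2=\rho\lambda$, and
$$
I_n(\tilde f)=I_n(f)+I_n(f_0)-\vol(M).
$$
Hence $\Ll(\tilde f,1)=\log2<s_2=\Lu(\tilde f,1)$.
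\end{proof}

\subsection{Proof of Theorem \ref{analytic}}

Lemma \ref{model} gives item (1). It also shows that $F_2$ preserves volume, because $G_2$ does. It remains to estimate $Z_n(t)$ for the two base systems.

\begin{proof}
(2) Put $s=t/2\in(0,1)$. For a unit vector $e$, we have $\exp(tS_n\varphi_1(\theta,[e]))=|A_n(\theta)e|^{-s}$. If $e_B$ is a unit vector most expanded by a matrix $B\in SL_2(\R)$, then
$$
\|B\|\,|\langle e,e_B\rangle|\le|Be|\le\|B\|.
$$
As $s<1$, integration over $[e]$ gives
$$
\int_\T\|A_n(\theta)\|^{-s}d\theta\le Z_n(t)\le C_s\int_\T\|A_n(\theta)\|^{-s}d\theta.
$$
By Lemma \ref{regimes}(1), all limit points of $\frac1n\log Z_n(t)$ lie in $[-s\beta,0]$. By Lemma \ref{regimes}(2), the sequence tends to $-s\beta$ along $n=q_j$. By Lemma \ref{regimes}(3), $Z_{n_j}(t)\ge e^{-Cq_j}$, so it tends to $0$ along $n=n_j$. Now apply Lemma \ref{model}.

\medskip
(3) We use the Hilbert--Schmidt norm $|\cdot|$ on $\mathfrak{sl}_2(\R)$, for which $\|\Ad B\|=\|B\|^2$. By compactness of $X$, there is $\varepsilon>0$ such that $\xi\mapsto\exp(\xi)x$ is injective on $\{|\xi|\le4\varepsilon\}$ for every $x\in X$, and
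\begin{equation}\label{haar}
c\,\mathrm{Leb}(E)\le\vol(\exp(E)x)\le C\,\mathrm{Leb}(E)
\end{equation}
for every Borel subset $E$ of this ball. Call two points $x',x''\in X$ \emph{close} if $x''=\exp(\xi)x'$ with $|\xi|\le\varepsilon$. Choose $\eta>0$ so that $x'$ and $x''$ are close whenever $|\iota(x')-\iota(x'')|\le2\eta$. Partition $X$ into Borel cells $X_1,\dots,X_\ell$ whose images under $\iota$ have diameter at most $2\eta$. We fix $K$ so that
\begin{equation}\label{K}
1+\ell e^{-K\eta^2}\le e^{\beta/4}.
\end{equation}

\begin{itemize}
\item \textbf{Upper bound at the times $q_j$.}
Fix $\theta\in\T$ and $x\in X$, and write $A_k$ for $A_k(\theta)$. To each $x'\in X$ attach an itinerary $(i_0,\dots,i_{n-1})\in\{0,1,\dots,\ell\}^n$ as follows. If $|\iota(A_kx')-\iota(A_kx)|\le\eta$, put $i_k=0$. Otherwise let $i_k$ be the index of the cell containing $A_kx'$.

Suppose that $x'$ and $x''$ have the same itinerary. Then $A_kx'$ and $A_kx''$ are close for all $k<n$. Write $x''=\exp(\xi)x'$ with $|\xi|\le\varepsilon$, and put $\xi_k=\Ad(A_k)\xi$, so that
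$$
A_kx''=\exp(\xi_k)A_kx'.
$$
If $k+1<n$ and $|\xi_k|\le\varepsilon$, then $|\xi_{k+1}|\le4\varepsilon$. Closeness and injectivity then force $|\xi_{k+1}|\le\varepsilon$. By induction, $|\Ad(A_{n-1})\xi|\le\varepsilon$. Thus $\xi$ lies in the intersection of the ball $\{|\xi|\le\varepsilon\}$ with a slab of width $2\varepsilon\|A_{n-1}\|^{-2}$. By \eqref{haar}, the set of points with a given itinerary has volume at most $C\|A_n\|^{-2}$.

On this set, $S_n\varphi_2(\theta,x,\cdot)\le-K\eta^2\,\#\{k:i_k\ne0\}$. Summing over all itineraries and using \eqref{K}, we get
$$
\int_Xe^{S_n\varphi_2(\theta,x,x')}\,dx'\le C\big(1+\ell e^{-K\eta^2}\big)^n\|A_n\|^{-2}\le Ce^{\beta n/4}\|A_n\|^{-3/4}.
$$
We integrate over $\theta$ and $x$, and apply Lemma \ref{regimes}(2) with $s=3/4$. This gives
$$
Z_{q_j}(1)\le Ce^{-\beta q_j/2}.
$$
For $t\ge1$ we have $Z_n(t)\le Z_n(1)$, because $\varphi_2\le0$. For $0<t<1$ we have $Z_n(t)\le Z_n(1)^t$, by Jensen's inequality. Hence
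$$
\liminf_{n\to\infty}\frac1n\log Z_n(t)\le-\frac{\min\{t,1\}\beta}{2}.
$$

\item \textbf{Lower bound at the times $n_j$.}
For large $j$, let
$$
\Omega_j=\big\{(\theta,x,\exp(\xi)x):\ \theta\in\Theta_j,\ x\in X,\ |\xi|\le32^{-q_j}\big\}.
$$
By Lemma \ref{regimes}(3) and \eqref{haar}, $\vol(\Omega_j)\ge e^{-Cq_j}$. For a point of $\Omega_j$ and $0\le k\le n_j$,
$$
|\Ad(A_k(\theta))\xi|\le9\cdot16^{q_j}\cdot32^{-q_j}=9\cdot2^{-q_j}.
$$
Since $\iota$ is Lipschitz, $\varphi_2\circ G_2^k\ge-C4^{-q_j}$ on $\Omega_j$. Therefore
$$
\frac1{n_j}\log Z_{n_j}(t)\ge-\frac{Cq_j}{n_j}-Ct\,4^{-q_j},
$$
and the right side tends to $0$. As $Z_n(t)\le1$ for all $n$, the upper limit of $\frac1n\log Z_n(t)$ is $0$.
\end{itemize}
Item (3) now follows from Lemma \ref{model}. The last assertion of the theorem is the case $t=1$.
\end{proof}

\begin{remark}
The same estimates show that escape rates need not exist for analytic volume preserving maps. Let $e_n$ be the volume of the set of points whose iterates under $G_2^k$, $0\le k<n$, all lie in $\{|\iota(x)-\iota(x')|\le\eta\}$. The bound for the itinerary $(0,\dots,0)$ gives $e_{q_j}\le Ce^{-3\beta q_j/4}$, while $e_{n_j}\ge\vol(\Omega_j)=e^{-o(n_j)}$ for large $j$.
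\end{remark}

\end{document}
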